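\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Absence of $ACIP$ for partially hyperbolic systems]{Absence of $ACIP$ for partially hyperbolic systems without accessibility or center bunching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{Z1} Zhang showed that an accessible, center bunched partially hyperbolic diffeomorphism has no $acip$ unless it preserves a smooth measure. He deduced that a $C^1$ open and dense set of center bunched maps have no $acip$. We remove both hypotheses outside a closed set of infinite codimension.

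For every $1<r\le\infty$ and every center dimension, the maps with no $acip$ contain a $C^1$ open and $C^r$ dense subset of the strongly partially hyperbolic $C^r$ diffeomorphisms. The maps in this subset have no invariant measure that is absolutely continuous along both strong foliations, and they dissipate volume exponentially fast. Any family with finitely many parameters can be moved into this subset by a single $C^\infty$ small perturbation.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected closed manifold of dimension $d$, let $m$ be a smooth probability volume on $M$, and let $1<r\le\infty$. We write $\mathrm{SPH}^r(M)$ for the set of {\it strongly partially hyperbolic} $C^r$ diffeomorphisms. Such a map $f$ has an invariant splitting $TM=E^s\oplus E^c\oplus E^u$ with $E^s$ and $E^u$ nonzero. For a suitable metric and continuous positive functions $\nu,\tilde\nu<1$ and $\gamma,\tilde\gamma$, unit vectors $v^*\in E^*_x$ satisfy
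\begin{equation}\label{partial}
\|Tf(v^s)\|\le\nu(x)<\gamma(x)\le\|Tf(v^c)\|\le\tilde\gamma(x)^{-1}
<\tilde\nu(x)^{-1}\le\|Tf(v^u)\|.
\end{equation}
The strong foliations are denoted by $\mathcal W^s$ and $\mathcal W^u$. The map is {\it accessible} if any two points are joined by a path made of finitely many arcs in their leaves. It is {\it center bunched} if one can take $\max(\nu,\tilde\nu)<\gamma\tilde\gamma$.

An {\it acip} is an invariant probability measure $\mu\ll m$. It is {\it smooth} if its density is positive and H\"older continuous. For a transitive $C^2$ Anosov diffeomorphism every $acip$ is smooth, and an open and dense set of these maps have none \cite{B}. Theorem E and Corollary F of \cite{Z1} extend this as follows.

\vskip0.3cm

\noindent\textbf{Theorem (Zhang).} {\it An accessible and center bunched $f\in\mathrm{SPH}^2(M)$ either preserves a smooth measure or has no $acip$. The second case holds on a $C^1$ open and $C^1$ dense subset of the center bunched maps.}

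\vskip0.3cm

Center bunching enters through the work of Burns and Wilkinson \cite{BW,W}. The density is only $C^1$ because it comes from the $C^1$ density of stable accessibility \cite{DW}. Zhang later showed that volume is ergodic or completely dissipative for essentially accessible, center bunched maps \cite{Z2}. Avila and Bochi \cite{AB} proved that a generic $C^1$ map has no $acip$, but this gives no information on smoother maps.

Two recent announcements are reported in \cite{RH}. Feng and Zhu have announced the $C^r$ density of stable accessibility. This addresses the restriction on the topology above, but not the bunching hypothesis. Burns, F.~Rodriguez Hertz, J.~Rodriguez Hertz, Ures and Wilkinson have announced that ergodicity is $C^r$ open and dense among stably accessible volume preserving maps. We use neither announcement.

An invariant probability measure is a {\it $u$-state} (a Gibbs $u$-state in the sense of \cite{PS}) if its conditional measures along $\mathcal W^u$ are absolutely continuous. The {\it $s$-states} are defined with $\mathcal W^s$. An {\it $su$-state} is a measure that is both. Since the strong foliations are absolutely continuous, every $acip$ is an $su$-state. Our main result is

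\vskip0.3cm

\noindent\textbf{Theorem A.} {\it For every $1<r\le\infty$, the maps with no $su$-state form a $C^1$ open and $C^r$ dense subset of $\mathrm{SPH}^r(M)$. None of these maps has an $acip$.}

\vskip0.3cm

No assumption is made on the center bundle, and none on accessibility or dynamical coherence. The remaining maps have infinite codimension, in the following sense. A {\it $C^r$ family} is a collection of maps $f_\lambda$, with $\lambda$ in a compact cube of finite dimension, such that $(\lambda,x)\mapsto f_\lambda(x)$ is $C^r$.

\vskip0.3cm

\noindent\textbf{Theorem B.} {\it Let $(f_\lambda)$ be a $C^r$ family in $\mathrm{SPH}^r(M)$, where $1<r\le\infty$. There are $C^\infty$ diffeomorphisms $\Theta$, arbitrarily $C^\infty$ close to the identity, such that none of the maps $\Theta\circ f_\lambda$ has an $su$-state.}

\vskip0.3cm

So Zhang's dichotomy holds for every member of a generic family, without either of his hypotheses. Its second alternative also takes a quantitative form. For Anosov maps the complete dissipativity below is due to Gurevich and Oseledets \cite{GO}. We write $J_f$ for the Jacobian of $f$ with respect to $m$.

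\vskip0.3cm

\noindent\textbf{Corollary C.} {\it Suppose that $f\in\mathrm{SPH}^r(M)$ has no $su$-state, as holds on a $C^1$ open and $C^r$ dense set. Then there are $C,c>0$ and sets $A_n\subset M$ with
$$m(A_n)\le Ce^{-cn},\qquad m\big(f^n(M\setminus A_n)\big)\le Ce^{-cn}.$$
In particular $J_{f^n}\to0$ exponentially fast almost everywhere, and $(m,f)$ is completely dissipative.}

\vskip0.3cm

We do not prove Zhang's theorem for {\it every} accessible map without center bunching. If every $acip$ of such a map were smooth, then every accessible volume preserving map would be ergodic. That is the accessible case of a conjecture of Pugh and Shub, which to our knowledge is open. For individual accessible maps we have only the following elementary statement.

\vskip0.3cm

\noindent\textbf{Proposition D.} {\it Let $f\in\mathrm{SPH}^r(M)$ be accessible, $r>1$. If $f$ has an $acip$ whose density is essentially bounded on some nonempty open set, then $f$ preserves a smooth measure.}

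\vskip0.3cm

To prove Theorem B we lift $f$ to $M\times\T$ by the cocycle $-\log J_f$, together with its strong foliations, as in \cite{KK,W}. A lifted $su$-state is almost invariant under transport around small quadrilaterals of strong leaves. We perturb $f$ at random near one corner of many such quadrilaterals. Averaging over them then spreads out any measure, however rough the holonomies are. Doing this at every scale makes all lifted states absolutely continuous. But an $acip$ lifts to a measure on a graph, which is singular.

Random local perturbations were used for related generic statements by Tsujii \cite{T} and by Leguil and Zhang \cite{LZ}. The averaging step is modeled on the principle that a few independent random maps form an expander \cite{AR}.

\section{Translations along stable and unstable leaves}\label{legs}

Fix $\alpha\in(0,1)$, a map $f_0\in\mathrm{SPH}^{1+\alpha}(M)$ and a bound $D>0$. Let $\mathcal U$ be a small $C^1$ neighborhood of $f_0$. Let $\mathcal F$ be the set of maps in $\mathcal U$ with $C^{1+\alpha}$ norm at most $D$. We relax the functions in \eqref{partial} slightly, so that they serve for all maps in $\mathcal U$ and on small neighborhoods of each point. Constants in this section are uniform over $\mathcal F$. Each statement about $\mathcal W^s$ has a version for $\mathcal W^u$, obtained by inverting the map.

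For each $o\in M$ choose a smooth chart that sends $o$ to $0$ and $m$ to Lebesgue measure. We require that it send the splitting of $f_0$ at $o$ to an orthogonal splitting $F^s\oplus F^c\oplus F^u$ of $\mathbb R^d$. These charts can be taken uniformly smooth, by composing a finite volume preserving atlas with affine maps. The ball of radius $\xi$ about $0$ in the chart is $B_o(\xi)$, or simply $B(\xi)$.

We use three standard facts, see \cite{P,PS} and \cite[Section 11.2]{BDV}. There is $\theta\in(0,\alpha]$ such that for $g\in\mathcal F$:
\begin{enumerate}
\item[(a)] the bundles $E^s_g$ and $E^u_g$ are $\theta$-H\"older;
\item[(b)] the local stable holonomy between two translates of $F^c\oplus F^u$ at distance $\xi$ is absolutely continuous, with Jacobian $1+O(\xi^\theta)$;
\item[(c)] the conditional measures of an $s$-state on local stable plaques have positive densities with $\theta$-H\"older logarithms.
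\end{enumerate}

Let $\T=\mathbb R/\mathbb Z$ and $\widehat M=M\times\T$, with the product volume $\widehat m$. A diffeomorphism $g$ of $M$ lifts to
$$\widehat g(x,z)=(gx,\;z-\log J_g(x)).$$
The lift of a composition is the composition of the lifts.

\begin{definition}
A {\it lifted state} of $g$ is a probability measure on $\widehat M$ of one of two types. The first is $\mu\times\mathrm{Leb}_\T$, where $\mu$ is an $su$-state of $g$. The second is the image of an $acip$ $\mu=\phi m$ of $g$ under $x\mapsto(x,\log\phi(x))$.
\end{definition}

If $G$ is a $C^2$ diffeomorphism, then $\widehat G$ carries the lifted states of $g$ to those of $GgG^{-1}$. For the second type this holds because $G_*\mu$ has density $\phi(x)/J_G(x)$ at $Gx$.

For small $t\in F^s$ and $x$ near $o$, let $h^s_{g,t}(x)$ be the point of the local stable leaf of $x$ whose $F^s$-coordinate exceeds that of $x$ by $t$. The inverse of $h^s_{g,t}$ is $h^s_{g,-t}$. Writing $y=h^s_{g,t}(x)$, we lift this translation by
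$$\widehat h^s_{g,t}(x,z)=(y,\,z+\beta_g(x,y)),\qquad
\beta_g(x,y)=\sum_{l\ge0}\log\frac{J_g(g^ly)}{J_g(g^lx)}.$$
For $t\in F^u$ the maps $h^u_{g,t}$ and $\widehat h^u_{g,t}$ are defined in the same way from $g^{-1}$. In the next two lemmas $\xi$ is small, $|t|\le\xi$, and all starting points lie over $B(\xi)$.

\begin{lemma}\label{transport}
Let $g\in\mathcal F$, and let $t_g\in E^s_g(o)$ be the vector with $F^s$-coordinate $t$.
\begin{enumerate}
\item $h^s_{g,t}(x)=x+t_g+O(\xi^{1+\theta})$.
\item If $\eta$ is $\widehat m$ or a lifted state of $g$, then $\eta(\widehat h^s_{g,t}E)=(1+O(\xi^\theta))\,\eta(E)$ for every Borel set $E\subset B(\xi)\times\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $h=h^s_{g,t}$. The first item follows from (a). The map $h$ sends each translate of $F^c\oplus F^u$ to another by holonomy. So it preserves $m$ up to a factor $1+O(\xi^\theta)$, by (b) and Fubini's theorem. On each stable plaque, parametrized by $F^s$, it is a translation. So it preserves every $s$-state up to such a factor, by (a) and (c). Since $\widehat h$ rotates the fibers, this proves the second item for $\widehat m$ and for states of the first type.

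Now let $\mu=\phi m$ be an $acip$. Then $\phi(gx)J_g(x)=\phi(x)$ almost everywhere. Hence for $\mu$-a.e. $x\in B(\xi)$,
$$\log\frac{\phi(hx)}{\phi(x)}=\log\frac{\phi(g^nhx)}{\phi(g^nx)}
+\sum_{l=0}^{n-1}\log\frac{J_g(g^lhx)}{J_g(g^lx)}.$$
The images of $\mu|_{B(\xi)}$ under $g^n$ and $g^nh$ are at most $2\mu$, and $\dist(g^nx,g^nhx)\to0$ uniformly. By Lusin's theorem the first term on the right tends to zero in measure. Therefore
\begin{equation}\label{livsic}
\phi(hx)=e^{\beta_g(x,hx)}\phi(x)\quad\text{for $\mu$-a.e. }x\in B(\xi).
\end{equation}
So $\widehat h$ preserves the graph of $\log\phi$ almost everywhere, and the estimate for $\mu$ passes to its lift.
\end{proof}

\begin{lemma}\label{compare}
After decreasing $\theta$, there is $\kappa<1$ such that the following hold for $g,g'\in\mathcal F$.
\begin{enumerate}
\item $\dist(\widehat h^s_{g,t}p,\widehat h^s_{g',t}p')\le C\big(\dist(p,p')+\dist_{C^1}(g,g')\big)^\theta$.
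\item Let $p$ lie over $x$. If $g=g'$ on the ball of radius $\xi^{2/3}$ about $g^lx$ for each $0\le l<n$, then $\dist(\widehat h^s_{g,t}p,\widehat h^s_{g',t}p)\le C\kappa^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L\ge2$ bound the Lipschitz constants of the maps in $\mathcal F$, and also $1/\gamma$. In case (1) put $\epsilon=\dist(p,p')+\dist_{C^1}(g,g')$. We may assume that $\epsilon$ is small and positive, and we let $n$ be the largest integer with $L^{4n}\epsilon\le1$. In case (2) put $\epsilon=0$ and $p'=p$. Let $x,x'$ be the base points of $p,p'$, and let $y=h^s_{g,t}x$ and $y'=h^s_{g',t}x'$.

Up to time $n$, the $g$-orbits of $x'$ and $y'$ are within $O(L^n\epsilon)$ of their $g'$-orbits. In case (2) the orbits coincide, because the iterates of the stable plaque stay in the given balls. Move $y'$ by $O(\epsilon)$ to a point $y''$ with the same $F^s$-coordinate as $y$. Let $\nu_l$ and $\gamma_l$ be the products of $\nu$ and $\gamma$ along the first $l$ iterates of $x$. Then
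$$\dist(g^ly,g^ly'')\le C(\xi\nu_l+L^n\epsilon),\qquad 0\le l\le n.$$
So these points stay near $g^lx$. The chord joining them starts in $F^c\oplus F^u$, and hence remains in a narrow invariant cone about $E^c\oplus E^u$. It follows that $\dist(g^ny,g^ny'')\ge C^{-1}\gamma_n\dist(y,y'')$. Thus
$$\dist(y,y')\le C\big((\max\nu/\gamma)^n+L^{2n}\epsilon\big)\le C\kappa_0^n$$
for some $\kappa_0<1$.

For $n'\le n$, each of the first $n'$ terms of $\beta_g(x,y)$ differs from the corresponding term of $\beta_{g'}(x',y')$ by $O((L^{n'}\kappa_0^n)^\alpha)$. The tails of both series are $O((\max\nu)^{\alpha n'})$. Taking $n'$ to be a small fixed fraction of $n$ gives the bound $C\kappa^n$ in both cases. In case (1) this is at most a constant times a positive power of $\epsilon$.
\end{proof}

From now on $\theta$ is fixed. Shrinking $\mathcal U$ does not affect it.

\begin{lemma}\label{returns}
If $\mu$ is a $u$-state of $g\in\mathcal F$, then $\mu\{x:\dist(g^lx,x)\le\epsilon\}\le C\epsilon$ for all $l\ne0$ and $\epsilon>0$.
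\end{lemma}
\begin{proof}
By invariance we may assume $l<0$. On unstable plaques of a small fixed size, $g^l$ contracts distances by a uniform factor $\kappa_1<1$. Two points $x,y$ of the set that lie on one plaque therefore satisfy $\dist(x,y)\le2\epsilon+\kappa_1\dist(x,y)$. So the set meets each plaque in a subset of diameter $O(\epsilon)$. Now apply (c) in finitely many foliation boxes.
\end{proof}

\section{Random perturbations of partially hyperbolic systems}\label{random}

Fix an integer $R\ge3$. We set
$$S=R+1,\qquad A=8(S(d+1)+1),\qquad Q=AS+1,$$
and fix an integer $I\ge1+8(d+1)(2Q+2)/\theta$. Shrink $\mathcal U$ so that $|t_g-t|\le|t|/(100I)$ for all $g\in\mathcal F$, all charts, and all $t$ in $F^s$ or $F^u$.

Let $\mathcal K\subset\mathcal U$ be compact and of finite upper box dimension in the $C^1$ metric. Assume that its members have $C^{1+\alpha}$ norm at most $D/2$. Then their compositions with diffeomorphisms $C^R$ close to the identity belong to $\mathcal F$. Constants may now depend on all these data, but not on the small scales introduced below.

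Choose a smooth function $\zeta$ on $\mathbb R^d$ that equals $1$ on $B(2\sqrt d)$ and is supported in $B(3\sqrt d)$. Given a small $\delta>0$, put $a=\delta^S$. For $b\in\delta\mathbb Z^d$ and $(v,\lambda)\in[-1,1]^d\times[-1,1]$ define, in a chart,
$$\varphi_b(x)=x+a\,\zeta\Big(\frac{x-b}{\delta}\Big)\big(v+\lambda(x-b)\big).$$

\begin{definition}
A {\it random perturbation of a ball $U$ at scale $\delta$} is the composition, in a fixed order, of the maps $\varphi_b$ with $\dist(b,U)\le\sqrt d\,\delta$. The parameters of the factors are independent and uniformly distributed.
\end{definition}

\begin{lemma}\label{bump}
Such a perturbation $\Psi$ is $O(\delta)$-close to the identity in $C^R$ and moves points by $O(a)$. For $p=(x,z)$ and $p'$ in $U\times\T$:
\begin{enumerate}
\item the law of $\widehat\Psi(p)$ has density at most $Ca^{-d-1}$ with respect to $\widehat m$;
\item the laws of $\widehat\Psi(p)$ and $\widehat\Psi(p')$ differ in total variation by at most $Ca^{-1}\dist(p,p')$;
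\item $\widehat\Psi(p)$ depends only on the parameters of the $\varphi_b$ with $|b-x|\le4\sqrt d\,\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each factor is $O(\delta)$-close to the identity in $C^R$ and moves points by $O(a)$. Only boundedly many supports meet the $\delta$-ball about $x$. So $x$ moves by $O(a)$ throughout the composition, and near $x$ only those factors act. This proves the first sentence and item (3).

Let $b$ be a lattice point nearest to $x$, and freeze the parameters of all other factors. The compositions of the factors before and after $\varphi_b$ have $2$-Lipschitz lifts with Jacobian between $1/2$ and $2$. Near $x$ the lift of $\varphi_b$ is
$$(y,z)\mapsto\big(y+av+a\lambda(y-b),\;z-d\log(1+a\lambda)\big).$$
As a function of $(v,\lambda)$ this is injective, with Jacobian $d\,a^{d+1}/(1+a\lambda)$. This gives (1). For (2) we may assume $\dist(p,p')\le a$. After rescaling by $a^{-1}$, the law of the displayed point has a uniformly Lipschitz density on a uniformly Lipschitz domain. The domain and the density change by $O(\dist(p,p')/a)$ when $p$ is replaced by $p'$. The later factors preserve total variation distance, so (2) follows.
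\end{proof}

We now describe the perturbation attached to a point $o\in M$ and a small scale $\rho$. Put
$$\ell=\rho^{1/4},\qquad n=\lceil\rho^{-1/16}\rceil,\qquad
\delta_1=\dots=\delta_{I-1}=\rho,\qquad\delta_I=\rho^A,$$
and let $a_i=\delta_i^S$ and $N_i=\lceil\delta_i^{-1/2}\rceil$. Fix unit vectors $e^s\in F^s$ and $e^u\in F^u$. For $1\le i\le I$ let $U_i$ be the ball of radius $4\ell$ about $10i\ell e^u$. Let $\Psi_i$ be independent random perturbations of the $U_i$ at the scales $\delta_i$. Their supports are disjoint, and we put $\Psi=\Psi_I\circ\dots\circ\Psi_1$.

Let $\tau=10\ell e^s$ and $t_{ij}=(10i+j/N_i)\ell e^u$ for $1\le j\le N_i$. For $g\in\mathcal F$ define the {\it loops}
\begin{equation}\label{loop}
L_{ij}=\widehat h^s_{g,-\tau}\circ\widehat h^u_{g,-t_{ij}}\circ\widehat h^s_{g,\tau}
\circ\widehat\Psi_i\circ\widehat h^u_{g,t_{ij}}
\end{equation}
on $Z=B(2\ell)\times\T$. All their corners lie over $B(20I\ell)$, so Section \ref{legs} applies with $\xi=20I\ell$. By Lemma \ref{transport}(1), the corner reached after the first translation lies over $U_i$. The other corners, including the initial and final points, lie off $\supp\Psi\times\T$. Opposite translations cancel to first order. Hence
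\begin{equation}\label{close}
L_{ij}\text{ moves base points by }O(\ell^{1+\theta})\text{ and has Jacobian }1+O(\ell^\theta).
\end{equation}
By Lemma \ref{compare}(1), $L_{ij}(p)$ is uniformly $\theta^4$-H\"older in $(g,p)$.

For a function $w$ on $\widehat M$ define
$$P_iw=\frac1{N_i}\sum_{j=1}^{N_i}w\circ L_{ij}\quad\text{on }Z,$$
and $P_iw=0$ elsewhere. Let $\overline P_iw$ be the expectation of $P_iw$ over the parameters of $\Psi_i$, with $w$ held fixed. Both operators are positive and have norm at most one for the supremum norm $\|\cdot\|$. By \eqref{close}, all functions to which we apply them will be supported over $B(7\ell/4)$.

\begin{proposition}\label{smooth}
Fix diffeomorphisms $G,H$ that are $C^R$ close to the identity. If $\rho$ is small, the following holds with probability at least $1-\exp(-\rho^{-1/4})$. Let $f\in\mathcal K$ and $g=H\circ f\circ G$. Let $\chi:\widehat M\to[0,1]$ be supported over $B(3\ell/2)$, with $\theta$-H\"older constant at most $\rho^{-2Q-1}$. Then
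$$\|(P_I-\overline P_I)P_{I-1}\cdots P_1\chi\|\le C\rho.$$
\end{proposition}
\begin{proof}
Put $\sigma=\rho^{(2Q+2)/\theta}$. Choose a partition of unity $\{e_q\}$ on $\widehat M$, indexed by $O(\sigma^{-d-1})$ points $q$. We require that $e_q$ be supported within distance $\sigma$ of $q$ and be $C/\sigma$-Lipschitz. Then $\|\chi-\sum_q\chi(q)e_q\|\le\rho$. So it suffices to prove, for each $q$ over $B(3\ell/2)$, that
\begin{equation}\label{goal}
\|(P_I-\overline P_I)P_{I-1}\cdots P_1e_q\|\le C\rho\,\sigma^{d+1}.
\end{equation}

Let $w_0=e_q$ and $w_i=P_iw_{i-1}$. By \eqref{close}, $\widehat m(w_i)\le C\sigma^{d+1}$. The translations in \eqref{loop} have bounded Jacobians, so Lemma \ref{bump}(1) gives
\begin{equation}\label{mean}
\|\overline P_iw_{i-1}\|\le Ca_i^{-d-1}\sigma^{d+1}.
\end{equation}

Fix $f$, a point $p\in Z$ and the parameters of $\Psi_1,\dots,\Psi_{i-1}$. This fixes $w_{i-1}$. The $F^u$-coordinates of the corners $\widehat h^u_{g,t_{ij}}p$, $1\le j\le N_i$, are at least $\ell/N_i>8\sqrt d\,\delta_i$ apart. By Lemma \ref{bump}(3), the random variables $w_{i-1}(L_{ij}p)$ are independent. They take values in $[0,\|w_{i-1}\|]$. Hoeffding's inequality \cite{H} shows that
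$$|w_i(p)-\overline P_iw_{i-1}(p)|\le N_i^{-1/4}\|w_{i-1}\|$$
except with probability at most $2\exp(-2N_i^{1/2})\le2\exp(-2\rho^{-1/4})$.

We require this for all $q$ and $i$, and for all $(f,p)$ in an $e^{-n}$-net of $\mathcal K\times Z$. Since $\mathcal K$ has finite box dimension, there are at most $e^{Cn}$ conditions. As $n=\lceil\rho^{-1/16}\rceil$, they all hold with the stated probability.

The functions $w_i$ and $\overline P_iw_{i-1}$ are $\theta^{4I}$-H\"older in $(f,p)$, with constant $C/\sigma$. Passing from the net to all $(f,p)$ thus costs $O(\sigma^{-1}\exp(-n\theta^{4I}))$, which is smaller than any power of $\rho$. Therefore
\begin{equation}\label{fluct}
\|w_i-\overline P_iw_{i-1}\|\le\delta_i^{1/8}\|w_{i-1}\|+\sigma^{d+2}
\end{equation}
for all $f$, $q$ and $i$. For $i<I$, \eqref{mean} and \eqref{fluct} give
$$\|w_i\|\le C\rho^{-S(d+1)}\sigma^{d+1}+\rho^{1/8}\|w_{i-1}\|.$$
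We have $\|w_0\|\le1$, and $\rho^{(I-1)/8}\le\sigma^{d+1}$ by the choice of $I$. Hence $\|w_{I-1}\|\le C\rho^{-S(d+1)}\sigma^{d+1}$. Finally $\delta_I^{1/8}=\rho^{S(d+1)+1}$, so \eqref{fluct} with $i=I$ gives \eqref{goal}.
\end{proof}

\section{Regularity of $su$-states: perturbed systems}\label{regular}

We now perturb everywhere and at all scales. Choose a small $\rho_0$ and put $\rho_{k+1}=\rho_k^2$. At level $k$ we use the notation of Section \ref{random} with $\rho=\rho_k$. Take a maximal $c\ell$-separated subset of $M$, with $c$ a small constant. Choose a partition of unity $\{\psi_o\}$ indexed by this set, where $\psi_o$ is supported in $B_o(\ell)$ and is $C/\ell$-Lipschitz. The sets
$$Y_o=B_o(40I\ell)\times\T$$
have overlap bounded independently of $k$.

For each $k$ and $o$ take an independent perturbation $\Psi$ as above. Let $\Theta_k$ be the composition of those at level $k$, in a fixed order. By bounded overlap, $\Theta_k$ is $O(\rho_k)$-close to the identity in $C^R$ and moves points by $O(\rho_k^S)$. So
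$$\Theta=\lim_{k\to\infty}\Theta_k\circ\dots\circ\Theta_0$$
is a random $C^R$ diffeomorphism, $O(\rho_0)$-close to the identity.

Let $\epsilon_k=\rho_k^{\theta/20}$. Let $\mathcal H_k$ be the set of functions $\widehat M\to[0,1]$ with $\theta$-H\"older constant at most $\rho_k^{-Q}$. The next lemma replaces a test function by a more regular one of almost the same volume.

\begin{lemma}\label{step}
Almost surely the following holds for all large $k$. For every $f\in\mathcal K$ and $\chi\in\mathcal H_{k+1}$ there is $W\in\mathcal H_k$ such that
$$\widehat m(W)\le(1+\epsilon_k)\,\widehat m(\chi),\qquad\eta(\chi)\le\eta(W)+\epsilon_k$$
for every lifted state $\eta$ of $\Theta\circ f$.
\end{lemma}
\begin{proof}
{\it Step 1.} Fix $k$ and $o$, and let $\Psi$ be the corresponding factor. Write $\Theta=G\circ\Psi\circ H$. The maps $G$ and $H$ are independent of $\Psi$. Moreover $G$ involves only levels $\ge k$, so it is $O(\rho)$-close to the identity in $C^R$. Apply Proposition \ref{smooth} conditionally on $G$ and $H$. There are $O(\rho_k^{-d/4})$ points $o$ at level $k$. By the Borel--Cantelli lemma, almost surely its conclusion holds for all large $k$ and all $o$. We fix such an outcome.

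Given $f\in\mathcal K$, put
$$g=H\circ f\circ G,\qquad g^+=\Psi\circ g,\qquad g^-=g\circ\Psi.$$
The maps $g^+$ and $g^-$ are conjugate to $\Theta\circ f$, by $G$ and $G\circ\Psi$ respectively. So a lifted state $\eta$ of $\Theta\circ f$ gives lifted states
$$\eta^+=(\widehat G^{-1})_*\eta,\qquad\eta^-=(\widehat\Psi^{-1})_*\eta^+$$
of $g^+$ and $g^-$. These two measures agree off $\supp\Psi\times\T$.

{\it Step 2.} We show that $\eta^+$ is almost invariant under the loops of $g$. Let $X$ be the set of points of $\widehat M$ whose base point $x$ satisfies $\dist((\Theta\circ f)^lx,x)\le2\ell^{1/2}$ for some $1\le|l|\le n$. Lemma \ref{returns} gives
\begin{equation}\label{bad}
\eta(X)\le Cn\ell^{1/2}\le C\rho^{1/16}.
\end{equation}
Define $T_{ij}$ as in \eqref{loop}, but use $g^-$ for the unstable translations and $g^+$ for the stable ones. The location of the corners and \eqref{close} hold for $T_{ij}$ as well. At the first corner $\widehat\Psi_i=\widehat\Psi$, which carries $\eta^-$ to $\eta^+$. At the other corners the two measures agree. So Lemma \ref{transport}(2) gives
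\begin{equation}\label{true}
\eta^+(T_{ij}E)=(1+O(\ell^\theta))\,\eta^+(E),\qquad E\subset Z.
\end{equation}
Running the loop backwards shows that $T_{ij}Z$ contains $B(7\ell/4)\times\T$.

Call $p\in Z$ {\it bad} if one of the four translations in $T_{ij}p$ starts over a point $y$ that returns within $\ell^{1/2}$ of itself at some time $1\le|l|\le n$, under the map $g^\pm$ used for that translation. The conjugacies above are $2$-Lipschitz. So, by Lemma \ref{transport}(2), the bad points have $\eta^+$-measure at most $C\eta(X\cap Y_o)$.

Suppose $p$ is not bad, and let $y$ be the start of a stable translation. The support of $\Psi$ lies within $O(\ell)$ of $y$. For $0\le l<n$, the ball of radius $\xi^{2/3}$ about $(g^+)^ly$ is therefore mapped by $g^+$ off this support. Hence $g^+=g$ on that ball. In the same way, $(g^-)^{-1}=g^{-1}$ on the corresponding balls for an unstable translation. The two parts of Lemma \ref{compare} now give
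\begin{equation}\label{shadow}
\dist(T_{ij}p,L_{ij}p)\le C\kappa^{n\theta^3}.
\end{equation}

Let $w$ take values in $[0,1]$ and be supported over $B(7\ell/4)$. Suppose it has a fixed H\"older exponent and a H\"older constant bounded by a fixed power of $1/\rho$. The right side of \eqref{shadow} is smaller than any power of $\rho$. Combining \eqref{true} and \eqref{shadow}, and averaging over $j$, we obtain
\begin{equation}\label{onestep}
\eta^+(w)\le\eta^+(P_iw)+C\ell^\theta\eta(Y_o)+C\eta(X\cap Y_o).
\end{equation}

{\it Step 3.} Given $\chi\in\mathcal H_{k+1}$, put
$$\chi_o=(\psi_o\chi)\circ\widehat G,\qquad W_o=\overline P_IP_{I-1}\cdots P_1\chi_o.$$
For large $k$, the function $\chi_o$ satisfies the hypotheses of Proposition \ref{smooth}. Apply \eqref{onestep} successively for $i=1,\dots,I$, and then apply that proposition. This gives
$$\eta(\psi_o\chi)=\eta^+(\chi_o)\le\eta(W_o\circ\widehat G^{-1})+C\ell^\theta\eta(Y_o)+C\eta(X\cap Y_o).$$
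Let $W'=\sum_oW_o\circ\widehat G^{-1}$, where $G$ depends on $o$. By bounded overlap and \eqref{bad},
$$\eta(\chi)\le\eta(W')+C\ell^\theta+C\rho^{1/16}.$$

The function $W'$ has three further properties. First, the Jacobian bound in \eqref{close} gives $\widehat m(W')\le(1+C\ell^\theta)\widehat m(\chi)$. Second, the displacement bound in \eqref{close} gives $W_o\circ\widehat G^{-1}\le\psi_o+C\ell^\theta 1_{Y_o}$, so $W'\le1+C\ell^\theta$. Third, Lemma \ref{bump}(2) and Lemma \ref{compare}(1) show that for any Borel function $0\le w\le1$ and $p,p'\in Z$,
$$|\overline P_Iw(p)-\overline P_Iw(p')|\le Ca_I^{-1}\dist(p,p')^\theta.$$
Since $W_o$ vanishes near the boundary of $Z$, the $\theta$-H\"older constant of $W'$ is at most $C\rho^{-AS}\le\rho^{-Q}$. For large $k$, the function $W=W'/(1+C\ell^\theta)$ has all the required properties.
\end{proof}

\begin{theorem}\label{main}
Almost surely, $\Theta\circ f$ has no $su$-state for any $f\in\mathcal K$.
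\end{theorem}
\begin{proof}
Fix an outcome for which Lemma \ref{step} holds. We first show that every lifted state $\eta$ of $\Theta\circ f$ is absolutely continuous. For $T>0$ put
$$\Gamma_k(T)=\sup_{\chi\in\mathcal H_k}\big(\eta(\chi)-T\,\widehat m(\chi)\big).$$
This is nonincreasing in $T$. For large $k$, Lemma \ref{step} gives
\begin{equation}\label{recursion}
\Gamma_{k+1}\big((1+\epsilon_k)T\big)\le\Gamma_k(T)+\epsilon_k.
\end{equation}
Given $0<\epsilon<1/2$, choose a large $k$ with $\sum_{l\ge k}\epsilon_l<\epsilon$. A function in $\mathcal H_k$ with supremum above $\epsilon$ exceeds $\epsilon/2$ on a ball of fixed radius. Hence $\Gamma_k(T)\le\epsilon$ for some $T$. Iterating \eqref{recursion} gives $\Gamma_l(2T)\le2\epsilon$ for all $l\ge k$. Thus
$$\eta(\chi)\le2T\,\widehat m(\chi)+2\epsilon$$
for every $\theta$-H\"older function $\chi:\widehat M\to[0,1]$. Let $\chi$ decrease to the indicator of a compact $\widehat m$-null set, and then let $\epsilon\to0$. We conclude that $\eta\ll\widehat m$.

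Suppose that $\Theta\circ f$ has an $su$-state $\mu$. Then $\mu\times\mathrm{Leb}_\T\ll\widehat m$, so $\mu=\phi m$ is an $acip$. Its lifted state of the second type is therefore also absolutely continuous. But that measure is carried by the graph of $\log\phi$, which is $\widehat m$-null. This is a contradiction.
\end{proof}

\section{Absence of $acip$ and dissipation of volume}

We use the following theorem of Yang \cite{Y}. Suppose that partially hyperbolic $C^{1+\alpha}$ diffeomorphisms $f_j$ converge in the $C^1$ topology to such a diffeomorphism $f$. Then every weak limit of $u$-states of the $f_j$ is a $u$-state of $f$. Applying this also to the inverses, we see that the set
$$\mathcal N=\{f\in\mathrm{SPH}^{1+\alpha}(M):f\text{ has no $su$-state}\}$$
is $C^1$ open in $\mathrm{SPH}^{1+\alpha}(M)$.

\begin{proof}[Proof of Theorem B]
Choose $\alpha\in(0,1)$ with $1+\alpha\le r$, and any $R\ge3$. The map $\lambda\mapsto f_\lambda$ is H\"older for the $C^1$ metric. So its image is compact, has finite upper box dimension, and is bounded in $C^{1+\alpha}$. Take $D$ to be four times this bound. Write the image as a finite union of compact sets $\mathcal K_1,\dots,\mathcal K_J$, each contained in one of the neighborhoods $\mathcal U$ of Section \ref{random}.

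Since $\rho_0$ is arbitrarily small, Theorem \ref{main} gives $\Theta^1$, arbitrarily $C^R$ close to the identity, with $\Theta^1\circ\mathcal K_1\subset\mathcal N$. The left side is compact and $\mathcal N$ is open. So we may replace $\Theta^1$ by a nearby $C^\infty$ diffeomorphism. The set $\Theta^1\circ\mathcal K_2$ still satisfies the assumptions of Section \ref{random}. We move it into $\mathcal N$ by a smooth $\Theta^2$, taken so close to the identity that the image of $\mathcal K_1$ remains in $\mathcal N$.

After $J$ steps we obtain a smooth diffeomorphism, arbitrarily $C^R$ close to the identity, that moves the whole family into $\mathcal N$. As $R$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
Openness was shown above. Density is Theorem B for a constant family, since $\Theta\circ f\to f$ in $C^r$ when $\Theta$ tends to the identity in $C^\infty$. Finally, every $acip$ is an $su$-state.
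\end{proof}

For Corollary C we use the large deviation theorem of Crovisier, Yang and Zhang \cite{CYZ}. For a partially hyperbolic $C^{1+\alpha}$ diffeomorphism it reads as follows. Let $u$ be continuous and $\epsilon>0$. Consider the points whose $n$th Birkhoff average of $u$ is at distance at least $\epsilon$ from $\{\int u\,d\mu:\mu\text{ is a $u$-state}\}$. Their volume decays exponentially in $n$.

\begin{proof}[Proof of Corollary C]
The $u$-states and the $s$-states form nonempty compact convex sets \cite[Section 11.2]{BDV}, and by assumption they are disjoint. By the Hahn--Banach theorem there is a continuous function $u$ with integral at most $-1$ for each $u$-state and at least $1$ for each $s$-state. Let
$$A_n=\Big\{x:\sum_{l=0}^{n-1}u(f^lx)\ge0\Big\}.$$
Then $m(A_n)\le Ce^{-cn}$. Each $y\in f^n(M\setminus A_n)$ satisfies $\sum_{l=1}^nu(f^{-l}y)<0$. The large deviation theorem for $f^{-1}$ and $u\circ f^{-1}$ gives the second bound.

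That bound says $\int_{M\setminus A_n}J_{f^n}\,dm\le Ce^{-cn}$. By Markov's inequality and the Borel--Cantelli lemma, $m$-a.e. $x$ has $J_{f^n}(x)\le e^{-cn/2}$ for all large $n$. So $\sum_{n\ge0}J_{f^n}<\infty$ almost everywhere, which is Hopf's criterion for complete dissipativity.
\end{proof}

\begin{proof}[Proof of Proposition D]
Let $\mu=\phi m$ be the $acip$. Let $\phi^*(x)\in[0,\infty]$ be the limit of the essential suprema of $\phi$ on balls shrinking to $x$. Two nearby points $x,y$ of a stable leaf are related by a translation $h$ as in Section \ref{legs}. This local homeomorphism preserves the null sets of both $m$ and $\mu$. Hence \eqref{livsic} holds $m$-almost everywhere, and
$$\phi^*(y)=e^{\beta_f(x,y)}\phi^*(x).$$
The corresponding identity holds along unstable leaves.

The function $\phi^*$ is finite somewhere by hypothesis, and positive somewhere since $\mu\ne0$. By accessibility it is finite and positive everywhere. So the increments $\beta$ sum to zero around every closed path of strong leaves. For an accessible map, this condition gives a H\"older function $\Phi$ and a constant $c$ with $\log J_f=\Phi-\Phi\circ f+c$ \cite[Theorem A, parts I and II]{W}. The measure $e^\Phi m$ is then multiplied by $e^c$ under pullback by $f$. Comparing total masses gives $c=0$. So its normalization is a smooth invariant measure.
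\end{proof}

\begin{remark}
The set in Theorem A contains no volume preserving map. Our perturbations change the Jacobian, through the parameter $\lambda$ in $\varphi_b$, and Lemma \ref{bump}(1) depends on this. We do not know whether an accessible map without center bunching can have an $acip$ and yet preserve no smooth measure. By Proposition D, the density of such an $acip$ would be unbounded on every open set.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR}
 \newblock N. Alon and Y. Roichman,
 \newblock \emph{Random Cayley graphs and expanders},
 \newblock Random Structures Algorithms \textbf{5} (1994), 271--284.

\bibitem{AB}
 \newblock A. Avila and J. Bochi,
 \newblock \emph{A generic $C^1$ map has no absolutely continuous invariant probability measure},
 \newblock Nonlinearity \textbf{19} (2006), 2717--2725.

\bibitem{BDV}
 \newblock C. Bonatti, L. D\'{\i}az and M. Viana,
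 \newblock \emph{Dynamics beyond uniform hyperbolicity},
 \newblock Springer-Verlag, 2005.

\bibitem{B}
 \newblock R. Bowen,
 \newblock \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms},
 \newblock Lecture Notes in Mathematics \textbf{470}, Springer-Verlag, 1975.

\bibitem{BW}
 \newblock K. Burns and A. Wilkinson,
 \newblock \emph{On the ergodicity of partially hyperbolic systems},
 \newblock Ann. of Math. \textbf{171} (2010), 451--489.

\bibitem{CYZ}
 \newblock S. Crovisier, D. Yang and J. Zhang,
 \newblock \emph{Empirical measures of partially hyperbolic attractors},
 \newblock Comm. Math. Phys. \textbf{375} (2020), 725--764.

\bibitem{DW}
 \newblock D. Dolgopyat and A. Wilkinson,
 \newblock \emph{Stable accessibility is $C^1$ dense},
 \newblock Ast\'erisque \textbf{287} (2003), 33--60.

\bibitem{GO}
 \newblock B. Gurevich and V. Oseledets,
 \newblock \emph{Gibbs distributions and dissipativity of U-diffeomorphisms},
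 \newblock Soviet Math. Dokl. \textbf{14} (1973), 570--573.

\bibitem{H}
 \newblock W. Hoeffding,
 \newblock \emph{Probability inequalities for sums of bounded random variables},
 \newblock J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{KK}
 \newblock A. Katok and A. Kononenko,
 \newblock \emph{Cocycles' stability for partially hyperbolic systems},
 \newblock Math. Res. Lett. \textbf{3} (1996), 191--210.

\bibitem{LZ}
 \newblock M. Leguil and Z. Zhang,
 \newblock \emph{$C^r$-prevalence of stable ergodicity for a class of partially hyperbolic systems},
 \newblock J. Eur. Math. Soc. \textbf{24} (2022), 3379--3438.

\bibitem{P}
 \newblock Ya. Pesin,
 \newblock \emph{Lectures on partial hyperbolicity and stable ergodicity},
 \newblock European Mathematical Society, 2004.

\bibitem{PS}
 \newblock Ya. Pesin and Ya. Sinai,
 \newblock \emph{Gibbs measures for partially hyperbolic attractors},
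 \newblock Ergod. Th. Dynam. Sys. \textbf{2} (1982), 417--438.

\bibitem{RH}
 \newblock J. Rodriguez Hertz,
 \newblock \emph{A $C^1$-generic dichotomy: zero Lyapunov exponents or stable ergodicity},
 \newblock arXiv:2612.45457.

\bibitem{T}
 \newblock M. Tsujii,
 \newblock \emph{Physical measures for partially hyperbolic surface endomorphisms},
 \newblock Acta Math. \textbf{194} (2005), 37--132.

\bibitem{W}
 \newblock A. Wilkinson,
 \newblock \emph{The cohomological equation for partially hyperbolic diffeomorphisms},
 \newblock Ast\'erisque \textbf{358} (2013), 75--165; arXiv:0809.4862.

\bibitem{Y}
 \newblock J. Yang,
 \newblock \emph{Entropy along expanding foliations},
 \newblock Adv. Math. \textbf{389} (2021), 107893.

\bibitem{Z1}
 \newblock P. Zhang,
 \newblock \emph{Partially hyperbolic sets with positive measure and $ACIP$ for partially hyperbolic systems},
 \newblock arXiv:1007.0063.

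\bibitem{Z2}
 \newblock P. Zhang,
 \newblock \emph{Fundamental domain of invariant sets and applications},
 \newblock arXiv:1204.0409.

\end{thebibliography}
\end{document}
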